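\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\doz}{\dim_{\mathrm{oz}}}
\newcommand{\drok}{\dim_{\mathrm{Rok}}}
\newcommand{\dnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\GA}{G\ltimes_{\alpha}A}

\begin{document}

\title[A direct approach to Rokhlin dimension]{A direct approach to Rokhlin
dimension\\ for compact quantum group actions}
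\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardella, Kalantar, and Lupini showed that the Rokhlin dimension of an action
of a compact quantum group equals the equivariant order zero dimension of the
canonical embedding of the crossed product into the stabilization, and bounds
the order zero dimension of the inclusion of the fixed point algebra. We give a
short proof of this theorem, and of the resulting estimates for nuclear
dimension and decomposition rank. A single formula matches the maps that define
the two equal dimensions, so that neither model theory nor Takai duality is
needed. No separability, unitality, or exactness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Conditions of Rokhlin type allow one to transfer structure from a C*-algebra to
the fixed point algebra and the crossed product of an action. For finite groups,
the Rokhlin property was studied systematically by Izumi \cite{Iz}. Hirshberg,
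Winter, and Zacharias \cite{HWZ} relaxed it to finite Rokhlin dimension, which
still suffices to preserve finiteness of nuclear dimension and of decomposition
rank. Gardella extended both the notion and the estimates to compact groups
\cite{G1,G2}. Rokhlin dimension can also be detected on the dual action; see
\cite{GHS} for compact abelian groups and \cite{Gu} for partial actions.

The passage to quantum groups rests on regarding an action as an embedding that
splits approximately. This point of view is due to Barlak and Szab\'o \cite{BS},
and was used by Barlak, Szab\'o, and Voigt \cite{BSV} to treat the Rokhlin
property for coexact compact quantum groups. Allowing the splitting to be a sum
of order zero maps leads to the order zero dimension of Gardella and Lupini
\cite{GL}. With this notion, Gardella, Kalantar, and Lupini defined Rokhlin
dimension for an action $\alpha$ of any compact quantum group $G$ on a
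C*-algebra $A$. Their main result on it \cite[Theorem 6.12]{GKL} is
\[
\doz(A^{\alpha}\hookrightarrow A)\leq\drok(A,\alpha)
=\doz^{\check G}\big(\GA\hookrightarrow\K(L^2(G))\otimes A\big),
\]
and their preservation results for nuclear dimension and decomposition rank
\cite[Corollary 6.13]{GKL} are consequences of it.

The proof in \cite{GKL} describes order zero dimension syntactically, in
suitable languages for metric structures. Through this description and through
definable substructures, the dimension is followed under unitization, under
stabilization, and under crossed products by both compact and discrete quantum
groups. The equality is then obtained by forming a second crossed product and
invoking Baaj--Skandalis--Takesaki--Takai duality.

Our purpose is to replace these steps with one computation. The Rokhlin
dimension is witnessed by maps $\psi$ defined on $C(G)\otimes A$, and the
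dimension on the right by maps $\Psi$ defined on $\K(L^2(G))\otimes A$. We show
that the two kinds of maps correspond bijectively, through the formula
\[
\Psi(b\omega)=\psi(b)\omega\qquad(b\in C(G)\otimes A,\ \omega\in C^*(G)).
\]
To recover $\psi$ from $\Psi$, we take for $\omega$ the rank one projection $p$
onto the constant functions. Multiplication by $p$ loses no information on a
spectral subspace, so this instance of the formula defines $\psi$. The dual
action then carries the formula from $p$ to every $\omega$. The statement about
fixed point algebras is the compression of $\Psi$ by $p$.

Several of the underlying ideas are well known. Passing from $\psi$ to $\Psi$ is
functoriality of the crossed product. The converse is in the spirit of Landstad
duality \cite{La,KQ}, and related descent arguments for completely positive maps
occur in work on equivariant injectivity \cite{DH,DR}. That the corner given by
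$p$ is the fixed point algebra goes back to Rosenberg \cite{Ro}.
Proposition~\ref{prop:nuc} comes from \cite{GL}, and we include its proof for
completeness. None of the results of \cite{GKL} is used.

One convention deserves mention. The definition of Rokhlin dimension requires
the reduced power of a $G$-C*-algebra to be a $G$-C*-algebra. There are two
natural norms on it, which are identified in \cite[\S3.4.4]{GKL}. They agree when
$C(G)$ is exact, but in general only the smaller one meets this requirement, and
it is the one we use. Our reduced power is thus that of \cite{GKL} whenever the
latter is a $G$-C*-algebra, and the preservation results hold for either norm.

There are three further sections. Section~\ref{sec:qg} lists the standard facts
about compact quantum groups that we need. In Section~\ref{sec:cp} we describe
crossed products and reduced powers, and compute the effect of multiplying by
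$p$. Section~\ref{sec:rok} contains the correspondence, the main theorem, and the
dimension estimates. The two norms are compared in an appendix, on which the
proofs do not depend.

We write $[X]$ for the closed linear span of $X$, $\otimes$ for the minimal
tensor product, and $\odot$ for the algebraic one. ``Completely positive
(contractive)'' is abbreviated to c.p.\ (c.p.c.). Throughout, $\F$ is a proper
filter on a set $I$. For a C*-algebra $A$, the C*-algebra $A_{\F}$ consists of the
classes $[a_i]_{\F}$ of bounded families in $A$, normed by
$\limsup_{\F}\|a_i\|$. It contains $A$ as the constant families.

\section{Compact quantum groups and their actions}\label{sec:qg}

We follow the conventions of \cite[Section 1]{BSV}. The material in this section
can be found there and in \cite{DC,Ti}.

\subsection{Compact quantum groups}

Fix a compact quantum group $G$, with reduced function algebra
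$C(G)\subseteq\mathbb{B}(L^2(G))$, comultiplication $\Delta$, Haar state $h$, and
GNS map $x\mapsto|x\rangle$. Set $\K=\K(L^2(G))$. The letters $\lambda,\mu$ denote
\emph{finite sets} of classes of irreducible representations. The matrix
coefficients of the members of $\lambda$ span a finite-dimensional space
$C(G)_\lambda$ with
$\Delta(C(G)_\lambda)\subseteq C(G)_\lambda\otimes C(G)_\lambda$. The union of
these spaces is the dense Hopf *-algebra $\OO(G)$. Let $1_\lambda$ be the
projection of $L^2(G)$ onto the image of $C(G)_\lambda$. These projections increase
to $1$, and the one given by the trivial representation is
$p=|1\rangle\langle1|$.

Let $\OO(\hat G)$ be the space of functionals $h(\,\cdot\,f)$, for $f\in\OO(G)$.
Every functional on $C(G)_\lambda$ is the restriction of one of them. We identify
$\omega\in\OO(\hat G)$ with the finite rank operator
\[
\omega|x\rangle=|(\omega\otimes\id)\Delta(x)\rangle .
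\]
Then $\OO(\hat G)$ is a *-algebra containing every $1_\lambda$, the functional $h$
becomes $p$, and the closure of $\OO(\hat G)$ is the group C*-algebra $C^*(G)$.
We will use the following two facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $C^*(G)p=\mathbb{C}p$ and $[C(G)C^*(G)]=\K$.
\item\label{G2} The fundamental unitary $V\in M(\K\otimes C(G))$, given by
$V|x\otimes y\rangle=|\Delta(x)(1\otimes y)\rangle$, commutes with
$C^*(G)\otimes1$ and satisfies $V(x\otimes1)V^*=\Delta(x)$ for $x\in C(G)$.
\end{enumerate}

\subsection{The dual}

The discrete dual $\check G$ has $c_0(\check G)=C^*(G)$, with the comultiplication
$\check\Delta$ that is dual to the product of $\OO(G)$. This algebra is a direct
sum of matrix algebras, and its finitely supported functionals are the
evaluations $\omega\mapsto\omega(f)$, for $f\in\OO(G)$. An action
$\beta\colon C\to M(c_0(\check G)\otimes C)$ is therefore determined by the
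completely bounded maps $\beta_f=(f\otimes\id)\circ\beta\colon C\to C$. A map is
$\check G$-equivariant precisely when it intertwines them.

Conjugation by the fundamental unitary of $\check G$ is an action $\gamma$ of
$\check G$ on $\K$. It satisfies
$\gamma(x\omega)=(1\otimes x)\check\Delta(\omega)$, that is,
\[
\gamma_f(x\omega)=x\gamma_f(\omega)\quad\text{and}\quad
\gamma_f(\omega)=\omega(\,\cdot\,f)\qquad(x\in C(G),\ \omega\in\OO(\hat G)).
\]
Taking $\omega=h$, the definition of $\OO(\hat G)$ reads
\begin{equation}\label{eq:orbit}
\OO(\hat G)=\{\gamma_f(p): f\in\OO(G)\}.
\end{equation}

\subsection{Actions}

A \emph{$G$-C*-algebra} is a C*-algebra $A$ with an injective nondegenerate
*-homomorphism $\alpha\colon A\to C(G)\otimes A$ such that
$(\Delta\otimes\id)\circ\alpha=(\id\otimes\alpha)\circ\alpha$ and
$[(C(G)\otimes1)\alpha(A)]=C(G)\otimes A$. Its spectral subspaces
\[
A_\lambda=\{a\in A:\alpha(a)\in C(G)_\lambda\otimes A\}
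\]
are closed, and their union is a dense *-subalgebra \cite{Po}. The trivial
representation gives the fixed point algebra
$A^\alpha=\{a\in A:\alpha(a)=1\otimes a\}$.

For any C*-algebra $E$, we give $C(G)\otimes E$ the action
$\delta=\Delta\otimes\id_E$. Thus $\alpha\colon A\to C(G)\otimes A$ is an
equivariant embedding. We write
$\omega\cdot y=(\omega\otimes\id)\delta(y)$ for $y\in C(G)\otimes E$ and
$\omega\in\OO(\hat G)$.

\section{Crossed products and reduced powers}\label{sec:cp}

For the rest of the paper, $(A,\alpha)$ is a $G$-C*-algebra.

\subsection{Crossed products}

For a C*-algebra $E$, regard $C(G)\otimes E$ and $C^*(G)=C^*(G)\otimes1$ as
multipliers of $\K\otimes E$. By \ref{G1}, we have
$\K\otimes E=[(C(G)\otimes E)C^*(G)]$. We give $\K\otimes E$ the $\check G$-action
$\gamma\otimes\id_E$, which is the stabilization of the trivial action, and
abbreviate $\gamma_f\otimes\id_E$ to $\gamma_f$. For $y\in C(G)\otimes E$ and
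$\omega\in\OO(\hat G)$, one checks on elementary tensors that
\begin{equation}\label{eq:rules}
\gamma_f(y\omega)=y\gamma_f(\omega)\qquad\text{and}\qquad
\omega yp=(\omega\cdot y)p .
\end{equation}
The map $x\mapsto xp=|x\rangle\langle1|$ is a bijection between the
finite-dimensional spaces $C(G)_\lambda$ and $1_\lambda\K p$. Consequently,
\begin{equation}\label{eq:iso}
y\mapsto yp\ \text{ is a Banach space isomorphism from $C(G)_\lambda\otimes E$
onto $1_\lambda\K p\otimes E$.}
\end{equation}

The \emph{crossed product} is the nondegenerate C*-subalgebra
\[
\GA=[\alpha(A)C^*(G)]\subseteq\K\otimes A .
\]
Both $\alpha(A)$ and $C^*(G)$ multiply it into itself. The restriction of
$\gamma\otimes\id_A$ to it is the \emph{dual action}.

\subsection{Reduced powers}

The reduced power of a $\check G$-C*-algebra $C$ is $C_{\F}$, with the
coordinatewise action. Since $M_n(A_{\F})=M_n(A)_{\F}$ for all $n$, the map
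$T\otimes[a_i]_{\F}\mapsto[T\otimes a_i]_{\F}$ is isometric on $\K\otimes A_{\F}$.
It is also $\check G$-equivariant. We use it to regard both $\K\otimes A_{\F}$ and
$(\GA)_{\F}$ as invariant subalgebras of $(\K\otimes A)_{\F}$.

For actions of $G$, the reduced power is formed one spectral subspace at a time.
Let $x_1,\ldots,x_m$ be a basis of $C(G)_\lambda$. Given a bounded family $(a_i)$ in
$A_\lambda$, write $\alpha(a_i)=\sum_kx_k\otimes a_{i,k}$, and set
\begin{equation}\label{eq:y}
y=\sum_{k=1}^mx_k\otimes[a_{i,k}]_{\F}\in C(G)_\lambda\otimes A_{\F}.
\end{equation}
Let $D_\lambda$ be the space of all such elements. The union of the $D_\lambda$ is a
*-algebra, and $\delta(D_\lambda)\subseteq C(G)_\lambda\otimes D_\lambda$. Hence
$\delta$ restricts to an action on the closure of this union; the density
condition is automatic for a comodule over the Hopf algebra $\OO(G)$.

\begin{definition}\label{def:power}
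The \emph{reduced power} $\prod_{\F}^GA$ is the $G$-C*-algebra
$D=\overline{\bigcup_\lambda D_\lambda}\subseteq C(G)\otimes A_{\F}$. The diagonal
embedding of $A$ into $D$ is
$\alpha\colon A\to C(G)\otimes A\subseteq C(G)\otimes A_{\F}$.
\end{definition}

\begin{lemma}\label{lem:column}
We have $DC^*(G)\subseteq(\GA)_{\F}$. Moreover, for every $\lambda$,
\[
1_\lambda(\GA)p=\alpha(A_\lambda)p\qquad\text{and}\qquad
1_\lambda(\GA)_{\F}\,p=D_\lambda p .
\]
\end{lemma}

\begin{proof}
For $y$ as in \eqref{eq:y} and $\omega\in C^*(G)$, we have
$y\omega=[\alpha(a_i)\omega]_{\F}$, which proves the first claim. By \ref{G1},
$(\GA)p=[\alpha(A)p]$. For $a\in A$, \eqref{eq:rules} gives
$1_\lambda\alpha(a)p=(1_\lambda\cdot\alpha(a))p$. The element
$1_\lambda\cdot\alpha(a)$ lies in $C(G)_\lambda\otimes A$, and it lies in $\alpha(A)$
because $\delta\circ\alpha=(\id\otimes\alpha)\circ\alpha$. So it belongs to
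$\alpha(A_\lambda)$. Since $\alpha(A_\lambda)p$ is closed by \eqref{eq:iso}, it
contains $1_\lambda(\GA)p$, and the reverse inclusion is clear. Finally, by
\eqref{eq:iso} a family $(a_i)$ in $A_\lambda$ is bounded if and only if
$(\alpha(a_i)p)$ is. The second equality therefore follows from the first.
\end{proof}

\section{Order zero dimension and Rokhlin dimension}\label{sec:rok}

\subsection{Order zero dimension}

A c.p.\ map has \emph{order zero} if it sends orthogonal positive elements to
orthogonal elements. By the structure theorem of \cite{WZ1}, such a map has the
form $\psi=k\rho(\,\cdot\,)$, where $\rho$ is a *-homomorphism into the bidual of
the target and $k$ is a positive element commuting with the range of $\rho$. In
particular, $xy=0$ implies $\psi(x)\psi(y)=0$ for arbitrary $x,y$, and
$\id_{\K}\otimes\psi$ has order zero. Moreover, c.p.c.\ order zero maps with
finite-dimensional domain lift along quotient maps to c.p.c.\ order zero maps,
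because cones over finite-dimensional C*-algebras are projective \cite{Lo,WZ1}.

\begin{definition}[{\cite{GL}, \cite[Definition 6.1]{GKL}}]\label{def:oz}
Let $H$ be $G$, $\check G$, or the trivial group, and let $\theta\colon C\to B$ be
an embedding of $H$-C*-algebras. Then $\doz^H(\theta)$ is the least $d$, or
$\infty$ if there is none, for which there are equivariant c.p.c.\ order zero
$C$-bimodule maps $\psi_0,\ldots,\psi_d$ from $B$ to the reduced power of $C$ such
that $\psi=\sum_j\psi_j$ is contractive and $\psi\circ\theta$ is the diagonal
embedding. The trivial group is omitted from the notation.
\end{definition}

In \cite{GKL}, the filter $\F$ is taken countably incomplete and $\kappa$-good for
a large cardinal $\kappa$. Our arguments apply to each filter separately, and
hence to such a choice.

Recall from \cite{KW,WZ2} that $\dnuc(B)\leq n$ if $\id_B$ can be approximated in
norm, on any finite set, by compositions
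$B\xrightarrow{\sigma}F_0\oplus\cdots\oplus F_n\xrightarrow{\tau}B$, where the
$F_k$ are finite-dimensional, $\sigma$ is c.p.c., and each $\tau|_{F_k}$ is c.p.c.\
of order zero. If $\tau$ can also be chosen contractive, then $\dr(B)\leq n$.
Neither dimension increases on tensoring with $\K$.

\begin{proposition}[\cite{GL}]\label{prop:nuc}
Let $C\subseteq B$ be C*-algebras, and let $\dim$ be $\dnuc$ or $\dr$. Then
\[
\dim(C)+1\leq(\doz(C\hookrightarrow B)+1)(\dim(B)+1).
\]
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Take $\psi_0,\ldots,\psi_d$ and
$\psi$ as in Definition~\ref{def:oz}, and set $n=\dim(B)$. Given a finite set
$S\subseteq C$ and $\varepsilon>0$, choose $\sigma$, $\tau$, and
$F=F_0\oplus\cdots\oplus F_n$ as above, with $\|\tau\sigma(c)-c\|<\varepsilon$ for
$c\in S$. Lift each order zero map $\psi_j\circ\tau|_{F_k}\colon F_k\to C_{\F}$ to
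$\ell^\infty(I,C)$. The $i$-th coordinates of the lifts add up to a map
$\tau_i\colon F^{\oplus(d+1)}\to C$ that is c.p.c.\ of order zero on each of the
$(d+1)(n+1)$ summands. With $\sigma'=(\sigma,\ldots,\sigma)$, we get
\[
\limsup\nolimits_{\F}\|\tau_i\sigma'(c)-c\|=\|\psi(\tau\sigma(c)-c)\|<\varepsilon
\qquad(c\in S),
\]
so some $\tau_i$ gives the required approximation. If $\tau$ is contractive, then
$\limsup_{\F}\|\tau_i\|=\|\psi\tau(1)\|\leq1$. Dividing $\tau_i$ by
$\max\{1,\|\tau_i\|\}$ then makes it contractive without affecting the estimate.
\end{proof}

\subsection{Rokhlin dimension}

\begin{definition}[{\cite[Definition 6.11]{GKL}}]
The \emph{Rokhlin dimension} of $(A,\alpha)$ is
\[
\drok(A,\alpha)=\doz^G(\alpha\colon A\to C(G)\otimes A).
\]
\end{definition}

Set $B=C(G)\otimes A$. Both $B$ and $D=\prod_{\F}^GA$ are $A$-bimodules through
$\alpha$.

\begin{proposition}\label{prop:main}
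The formula
\begin{equation}\label{eq:main}
\Psi(b\omega)=\psi(b)\omega\qquad(b\in B,\ \omega\in C^*(G))
\end{equation}
defines an additive, norm-preserving bijection between
\begin{enumerate}[label=\textup{(\alph*)}]
\item the $G$-equivariant c.p.\ $A$-bimodule maps $\psi\colon B\to D$, and
\item the $\check G$-equivariant c.p.\ $(\GA)$-bimodule maps
$\Psi\colon\K\otimes A\to(\GA)_{\F}$.
\end{enumerate}
The map $\psi$ has order zero if and only if $\Psi$ does. Moreover,
$\psi\circ\alpha$ is the diagonal embedding if and only if $\Psi|_{\GA}$ is.
\end{proposition}

\begin{proof}
Since $[BC^*(G)]=\K\otimes A$ and $1_\mu\nearrow1$, each of $\psi$ and $\Psi$
determines the other through \eqref{eq:main}. Additivity and the last assertion
are also immediate from that formula. It thus suffices to construct each map from
the other, in a way that does not increase the norm and preserves order zero.

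\emph{From $\psi$ to $\Psi$.} Represent $A_{\F}$ faithfully on a Hilbert space
$\mathcal{H}$, and consider the injective *-homomorphism
$\pi(T)=V_{12}T_{13}V_{12}^*$ on $\mathbb{B}(L^2(G)\otimes\mathcal{H})$. By
\ref{G2},
\[
\pi(y\omega)=\delta(y)(\omega\otimes1\otimes1)\qquad
(y\in C(G)\otimes A_{\F},\ \omega\in C^*(G)).
\]
Hence $\pi(\K\otimes A)\subseteq\K\otimes B$, and equivariance of $\psi$ gives
$(\id_{\K}\otimes\psi)(\pi(b\omega))=\pi(\psi(b)\omega)$. Therefore
\[
\Psi=\pi^{-1}\circ(\id_{\K}\otimes\psi)\circ\pi
\]
is a well-defined c.p.\ map on $\K\otimes A$ satisfying \eqref{eq:main}. Its norm is
at most $\|\psi\|$, and it has order zero if $\psi$ does. It takes values in
$(\GA)_{\F}$ by Lemma~\ref{lem:column}. By \eqref{eq:main} and \eqref{eq:rules}, it
commutes with every $\gamma_f$, with left multiplication by $\alpha(A)$, and with
right multiplication by $C^*(G)$. Taking adjoints gives the opposite sides, so
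$\Psi$ is as in (b).

\emph{From $\Psi$ to $\psi$.} First, $\Psi$ commutes with left and right
multiplication by any $m\in\alpha(A)\cup C^*(G)$. Indeed, for $c\in\GA$ and
$T\in\K\otimes A$ we have $\Psi(mcT)=mc\Psi(T)=m\Psi(cT)$, the products $cT$ span a
dense subspace, and the other side follows by taking adjoints.

Let $b\in C(G)_\lambda\otimes A$. Since $bp=1_\lambda bp$, Lemma~\ref{lem:column}
gives
\[
\Psi(bp)\in1_\lambda(\GA)_{\F}\,p=D_\lambda p .
\]
By \eqref{eq:iso}, there is a unique $\psi(b)\in D_\lambda$ with
$\Psi(bp)=\psi(b)p$, and this defines a linear map $\psi\colon\OO(G)\odot A\to D$.
Applying $\gamma_f$ to both sides, we get
$\Psi(b\gamma_f(p))=\psi(b)\gamma_f(p)$. In view of \eqref{eq:orbit}, this is
\eqref{eq:main} for all $\omega\in\OO(\hat G)$. In particular,
\[
1_\mu\psi(b)1_\mu=\Psi(1_\mu b1_\mu)\qquad\text{for every }\mu .
\]
As $1_\mu\nearrow1$, it follows that $\|\psi\|\leq\|\Psi\|$. So $\psi$ extends to $B$,
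with \eqref{eq:main} and the last identity remaining valid, and that identity
shows that $\psi$ is c.p.

The remaining properties can be read off from \eqref{eq:main}. For $a\in A$ and
$b\in B$,
\[
\psi(\alpha(a)b)1_\mu=\Psi(\alpha(a)b1_\mu)=\alpha(a)\psi(b)1_\mu ,
\]
so $\psi$ is a left module map and, being selfadjoint, a bimodule map. If $\Psi$
has order zero and $b,c\in B$ are orthogonal positive elements, then
\[
1_\mu\psi(b)\psi(c)1_\mu=\Psi(1_\mu b)\Psi(c1_\mu)=0,
\]
so $\psi$ has order zero. Finally, for $b\in C(G)_\lambda\otimes A$ and
$\omega\in\OO(\hat G)$, \eqref{eq:rules} gives
\[
\psi(\omega\cdot b)p=\Psi(\omega bp)=\omega\psi(b)p=(\omega\cdot\psi(b))p .
\]
By \eqref{eq:iso}, $\psi(\omega\cdot b)=\omega\cdot\psi(b)$. Since $\omega$ can
restrict to any functional on $C(G)_\lambda$, this means that
$(\id\otimes\psi)(\delta(b))=\delta(\psi(b))$. By density, $\psi$ is equivariant.
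\end{proof}

We arrive at \cite[Theorem 6.12 and Corollary 6.13]{GKL}.

\begin{theorem}\label{thm:main}
For every compact quantum group $G$ and every $G$-C*-algebra $(A,\alpha)$,
\[
\doz(A^\alpha\hookrightarrow A)\leq\drok(A,\alpha)
=\doz^{\check G}(\GA\hookrightarrow\K\otimes A).
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:main} to each map of a family $\psi_0,\ldots,\psi_d$ and
to their sum. It shows that this family witnesses $\drok(A,\alpha)\leq d$ if and
only if the corresponding family $\Psi_0,\ldots,\Psi_d$ witnesses
$\doz^{\check G}(\GA\hookrightarrow\K\otimes A)\leq d$. This proves the equality.

For the inequality, take such $\Psi_0,\ldots,\Psi_d$. We have
$p(\K\otimes A)p=p\otimes A$, and $p(\GA)p=p\otimes A^\alpha$ by
Lemma~\ref{lem:column}. Each $\Psi_j$ commutes with multiplication by $p$, so it
restricts to a map $p\otimes A\to(p\otimes A^\alpha)_{\F}$. These restrictions
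witness $\doz(A^\alpha\hookrightarrow A)\leq d$.
\end{proof}

\begin{corollary}\label{cor:main}
If $C$ is either $A^\alpha$ or $\GA$, then
\begin{align*}
\dnuc(C)+1&\leq(\drok(A,\alpha)+1)(\dnuc(A)+1),\\
\dr(C)+1&\leq(\drok(A,\alpha)+1)(\dr(A)+1).
\end{align*}
\end{corollary}

\begin{proof}
Forget equivariance in Theorem~\ref{thm:main}, and apply
Proposition~\ref{prop:nuc} to the inclusions $A^\alpha\subseteq A$ and
$\GA\subseteq\K\otimes A$.
\end{proof}

\appendix
\section{The norm on the reduced power}

In \cite[\S3.4.4]{GKL}, the reduced power is presented as the closure
$\widetilde D$ in $A_{\F}$ of the elements $a=[a_i]_{\F}$, with $(a_i)$ a bounded
family in some $A_\lambda$. The action $\alpha_{\F}$ sends $a$ to the element $y$ of
\eqref{eq:y}. Since
\[
\|\alpha_{\F}(a)\|=\sup\nolimits_\mu\limsup\nolimits_{\F}
\|1_\mu\alpha(a_i)1_\mu\|\leq\limsup\nolimits_{\F}\|\alpha(a_i)\|=\|a\|,
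\]
the map $\alpha_{\F}$ extends to an equivariant *-homomorphism from
$\widetilde D$ onto $D$ that respects the diagonal embeddings. If $\widetilde D$ is a
$G$-C*-algebra, as the definition of Rokhlin dimension in \cite{GKL} presupposes,
then $\alpha_{\F}$ is injective and $\widetilde D\cong D$.

In any case, maps into $\widetilde D$ can be composed with $\alpha_{\F}$. Using
$\widetilde D$ in place of $D$ can therefore only increase $\drok(A,\alpha)$. Thus
Corollary~\ref{cor:main}, and the upper bounds for both order zero dimensions in
Theorem~\ref{thm:main}, hold for $\widetilde D$ without restriction. We do not claim
the reverse inequality for $\widetilde D$ when it fails to be a $G$-C*-algebra. This
failure does occur.

\begin{proposition}
The map $\alpha_{\F}$ is injective for all $(A,\alpha)$ and all $\F$ if and only if
$C(G)$ is exact.
\end{proposition}

\begin{proof}
If $C(G)$ is exact, the natural *-homomorphism
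$C(G)\otimes\ell^\infty(I,A)\to(C(G)\otimes A)_{\F}$ factors through
$C(G)\otimes A_{\F}$. The induced map sends $\alpha_{\F}(a)$ to
$[\alpha(a_i)]_{\F}$, which has norm $\|a\|$. So $\alpha_{\F}$ is isometric.

Otherwise, there are a C*-algebra $R$, an ideal $J$, and
$z=\sum_kx_k\otimes r_k\in\OO(G)\odot R$ such that
$\operatorname{dist}(z,C(G)\otimes J)>\|z\|_{C(G)\otimes(R/J)}$. Let
$(e_i)_{i\in I}$ be an approximate unit of $J$, let $\F$ be an ultrafilter
containing the tails of $I$, and set $\phi_i(r)=(1-e_i)r(1-e_i)$. Take
$A=C(G)\otimes R$, $\alpha=\delta$, and $a_i=(\id\otimes\phi_i)(z)$. Since
$a_i-z\in C(G)\otimes J$, we have
$\|a\|\geq\operatorname{dist}(z,C(G)\otimes J)$. On the other hand, let the second
leg of $V$ act on $A_{\F}$ through the factor $C(G)$ of $A$. By \ref{G2},
$\alpha_{\F}(a)$ is unitarily conjugate to $\sum_kx_k\otimes\phi(r_k)$, where
$\phi(r)=[1\otimes\phi_i(r)]_{\F}$. The map $\phi$ is c.p.c.\ and vanishes on $J$, so
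$\|\alpha_{\F}(a)\|\leq\|z\|_{C(G)\otimes(R/J)}<\|a\|$.
\end{proof}

For instance, one can take $C(G)=C^*_{\mathrm r}(\Gamma)$ for a nonexact discrete
group $\Gamma$ \cite{Os}. For such $G$, the class of $G$-C*-algebras is not closed
under the ultrapowers of \cite{GKL}, so the axiomatization in
\cite[Section 3]{GKL} does not apply as stated. Theorem~\ref{thm:main} does not
depend on it.

\end{document}
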